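\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\f}{\mathbb F}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}[lem]{Example}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Pro-$p$ Groups of Deficiency 1 which are not Large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely generated pro-$p$ group which is not large is a
quotient of a pro-$p$ group which has a deficiency 1 presentation and is not
large either. In particular the vanishing of an Alexander polynomial, which
forces a finitely presented discrete group to be large, does not do so for
pro-$p$ groups, even with 2 generators and 1 relator. We also show that a
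deficiency 1 pro-$p$ presentation in which every relator is a commutator almost
never defines a large group. We give applications to free by procyclic groups
and to HNN extensions, where the Bieri--Strebel splitting theorem is shown to
fail for a 1 relator pro-$p$ group.
\end{abstract}

\section{Introduction}

A finitely generated group is called large if one of its finite index
subgroups maps onto a non-abelian free group. Likewise a finitely generated
pro-$p$ group is large if one of its open subgroups maps onto a non-abelian
free pro-$p$ group. In both settings the property gives free subgroups, rapid
subgroup growth and first Betti numbers growing linearly with the index, so it
is useful to be able to read it off from a presentation.

For discrete groups there are several ways of doing this. B.\,Baumslag and
Pride \cite{bp} proved that deficiency at least 2 is enough. A theorem of Howie
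\cite{how}, in the form given by Button in \cite{but} Section 2, says that a
finitely presented group is large if it has a homomorphism onto $\z$ with zero
Alexander polynomial. For instance this applies to every finitely presented
group that maps onto $\z\wr\z$. Button deduced that a residually finite group
having a deficiency 1 presentation with a commutator among its relators is
$\z\times\z$ or large, and that $F_n\rtimes\z$ is large for $n\geq 2$ if it
contains $\z\times\z$. Closely related is the theorem of Bieri and Strebel
\cite{bs} that a finitely presented group mapping onto $\z$ is an HNN extension
with finitely generated base.

All of these statements make sense for pro-$p$ groups, but their proofs rely on
each relator being a word of finite length. There is nonetheless some evidence
in favour of the pro-$p$ versions. Work of Wilson \cite{wil} and Zelmanov
\cite{zel} shows that a finitely presented pro-$p$ group which maps onto $\z_p$
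with infinitely generated kernel contains a non-abelian free pro-$p$ subgroup.
Hillman and Schmidt \cite{hs} carried over results on finitely generated normal
subgroups in groups of positive deficiency, and Lackenby \cite{lac} showed that
the pro-$p$ completion of a finitely presented discrete group determines
whether it has a normal subgroup of $p$-power index with a non-abelian free
quotient. In the other direction, curves over finite fields provide insoluble
pro-$p$ groups of deficiency 1 which are not large. However by class field
theory all their open subgroups have first Betti number 1, so they satisfy
neither Howie's hypothesis nor Button's. As far as we know it has remained open
whether the theorems of Howie, Button and Bieri--Strebel hold for pro-$p$
groups. In this paper we show that all three fail, for every prime $p$.

In Section 2 we give two conditions on the rational homology of open subgroups
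which rule out largeness. In Section 3 we take a normal subgroup $R$ of the
free pro-$p$ group $F$ of rank $d$ and choose $d-1$ relators from $R$. Theorem
3.3 states that for almost every choice the resulting group is large if and
only if $F/R$ is. Thus there is no condition on the quotients of a finitely
presented pro-$p$ group which implies largeness, short of a quotient being
large itself. In particular a 2 generator 1 relator pro-$p$ group can have all
of its Alexander polynomials equal to zero without being large. In Section 4
we substitute random elements into relators of a prescribed shape. This gives
deficiency 1 groups that are not large although every relator is a commutator,
as well as a free by $\z_p$ example containing $\z_p\times\z_p$. Section 5
deals with HNN extensions.

Our results are about pro-$p$ groups only. They do not answer the question in
\cite{ers} of whether a discrete Golod--Shafarevich group with a balanced
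presentation must be large, and they say nothing about the pro-$p$ version of
the Baumslag--Pride theorem. The principle that a fixed finite cover of a
random object has no more rational homology than it must is taken from
Dunfield and Thurston \cite{dt}, and random profinite presentations are
studied by Liu and Wood in \cite{lw}.

\section{Conditions against Largeness}

From now on subgroups of pro-$p$ groups are closed, homomorphisms are
continuous, and generators and presentations are understood in the pro-$p$
sense. We refer to \cite{rz} for the following facts. Subgroups of free pro-$p$
groups are free, a subgroup of index $n$ in the free pro-$p$ group of rank $d$
has rank $n(d-1)+1$, and a finitely generated pro-$p$ group has only countably
many open subgroups.

For a finitely generated pro-$p$ group $H$ we put
$A(H)=\q_p\otimes_{\z_p}H/H'$ and $\beta_1(H)=\dim A(H)$. If $S\leq H$ then
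$[S]_H$ denotes the subspace of $A(H)$ spanned by the image of $S$. This is
unchanged on replacing $S$ by an open subgroup of $S$, and
$A(H/S)=A(H)/[S]_H$ when $S$ is normal. A homomorphism $H\to L$ with open image
induces a surjection $A(H)\to A(L)$.

\begin{prop}
Let $K$ be a normal subgroup of the finitely generated pro-$p$ group $G$, and
suppose that $\dim[K\cap W]_W\leq 1$ for every open normal subgroup $W$ of $G$.
Then $G$ is large if and only if $G/K$ is large.
\end{prop}
\begin{proof}
A group with a large quotient is large. Conversely let $\theta$ map the open
subgroup $U$ of $G$ onto a non-abelian free pro-$p$ group $L$, and put
$M=\theta(K\cap U)$, which is normal in $L$. If $M$ is trivial then $UK/K$ maps
onto $L$ as required, so assume that it is not.

First we show that $M$ is not procyclic. If $M=\langle m\rangle$, let $L_0$ be
the last term of the Frattini series of $L$ which contains $m$. Then $m$
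belongs to a basis of the non-abelian free group $L_0$. Hence $L_0$ maps onto
$C_p\wr C_p$ with $M$ going to one coordinate of the base group. That subgroup
is not normal, a contradiction.

Thus there is a surjection $f:M\to C_p\times C_p$. Choose an open normal
subgroup $O$ of $L$ with $O\cap M\leq\ker f$ and let $L_1=MO$. As
$L_1/O\cong M/(M\cap O)$, the map $f$ extends to $L_1$. Therefore $M$ has two
elements which are independent modulo $p$ in the free $\z_p$-module $L_1/L_1'$,
and so $\dim[M]_{L_1}\geq 2$. Now take an open normal subgroup $W$ of $G$ inside
$\theta^{-1}(L_1)$. Since $\theta(K\cap W)$ is open in $M$, the map
$A(W)\to A(L_1)$ sends $[K\cap W]_W$ onto $[M]_{L_1}$. This contradicts our
hypothesis.
\end{proof}

The second condition is modelled on the way that largeness produces
non-peripheral homology in finite covers of a 3-manifold, as in \cite{clr}.

\begin{prop}
Let $H_1,\ldots,H_m$ be finitely generated subgroups of the finitely generated
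pro-$p$ group $G$, none of which is large. If for every open normal subgroup
$W$ of $G$ we have
\[A(W)=\sum_{j=1}^m\ \sum_{g\in G}\ [H_j^g\cap W]_W\]
then $G$ is not large.
\end{prop}
\begin{proof}
Suppose that $\theta$ maps the open subgroup $U$ onto a non-abelian free
pro-$p$ group $L$. On replacing $U$ by its core and $L$ by the image of this
core, we can take $U$ to be normal. Let $B_1,\ldots,B_k$ be the non-trivial
groups among the $\theta(H_j^g\cap U)$, where $g$ runs over a transversal for
$U$ in $G$. Then for arbitrary $g\in G$ the group $\theta(H_j^g\cap U)$ is
trivial or conjugate in $L$ to some $B_i$. Each $B_i$ is free, and it is abelian
because no $H_j$ is large, so $B_i\cong\z_p$.

Choose an open normal subgroup $L_1$ of $L$, of index $n$ say, with
$[B_i:B_i\cap L_1]\geq k$ for all $i$. For $l\in L$ the subspace
$[B_i^l\cap L_1]_{L_1}$ has dimension at most 1 and depends only on the coset
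$B_iL_1l$. For each $i$ there are at most $n/k$ such cosets, so the sum of all
these subspaces has dimension at most $n$. But $\beta_1(L_1)\geq n+1$, so they
do not span $A(L_1)$.

Finally let $W$ be an open normal subgroup of $G$ inside $\theta^{-1}(L_1)$.
The surjection $A(W)\to A(L_1)$ takes each $[H_j^g\cap W]_W$ to zero or into one
of the subspaces just considered. Hence the hypothesis fails for $W$.
\end{proof}

\section{Deficiency 1 Covers}

We need the rational form of Gasch\"utz's description \cite{gas} of relation
modules, for homomorphisms which need not be surjective. Let $E$ be the free
pro-$p$ group on $z_1,\ldots,z_e$, where $e\geq 1$, and let $\pi$ be a
homomorphism from $E$ to a finite $p$-group $\Gamma$. Write
$\Omega=\q_p[\Gamma]$ and let $\epsilon_1,\ldots,\epsilon_e$ be the standard
basis of the left module $\Omega^e$. Sending $z_i$ to $(\epsilon_i,\pi(z_i))$
in the pro-$p$ group $\z_p[\Gamma]^e\rtimes\Gamma$ defines the Fox derivative
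$D:E\to\Omega^e$. It is the unique continuous map with
\[D(z_i)=\epsilon_i\quad\mbox{and}\quad D(gh)=D(g)+\pi(g)D(h).\]
Let $Z$ be the kernel of the module map $\partial:\Omega^e\to\Omega$ given by
$\partial\epsilon_i=\pi(z_i)-1$.

\begin{lem}
(i) The module $Z$ is generated by $D(\ker\pi)$.\\
(ii) If $\pi$ is surjective then $D$ induces an isomorphism of $\Omega$-modules
from $A(\ker\pi)$ to $Z$, where $\Gamma$ acts on the former by conjugation.\\
(iii) We have $Z\cong\Omega^{e-1}\oplus\q_p[\Gamma/\pi(E)]$.
\end{lem}
\begin{proof}
The map $\partial$ is the boundary map of the graph which has vertex set
$\Gamma$ and an edge from $\gamma$ to $\gamma\pi(z_i)$ for each $\gamma$ and
$i$. If $g$ is a finite word in the $z_i$ then $D(g)$ is the chain carried by
the path that starts at 1 and spells $g$. The fundamental group of the component
containing 1 is the group of finite words in $\ker\pi$, whose pro-$p$ completion
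is $\ker\pi$. So $D$ identifies $A(\ker\pi)$ with the space of cycles of this
component. The other components are its translates under $\Gamma$, and
$D(gwg^{-1})=\pi(g)D(w)$ for $w\in\ker\pi$. This proves (i) and (ii). For (iii)
apply Maschke's theorem to the exact sequence
\[0\to Z\to\Omega^e\to\Omega\to\q_p[\Gamma/\pi(E)]\to 0.\]
\end{proof}

The phrase ``almost every'' will always refer to Haar measure. Recall that a
surjective homomorphism of profinite groups carries normalised Haar measure to
normalised Haar measure.

\begin{lem}
Let $\Lambda$ be a finitely generated free $\z_p$-module and let $M$ be an
affine map from $\q_p\otimes\Lambda$ to a space of matrices over $\q_p$. If some
value of $M$ has rank at least $k$ then $M(\lambda)$ has rank at least $k$ for
almost every $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
Some $k\times k$ minor of $M$ is a non-zero polynomial in the coordinates of
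$\lambda$. Its zeros in $\Lambda$ form a null set, by Fubini's theorem and
induction on the number of variables.
\end{proof}

We can now give our main result.

\begin{thm}
Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_d$, where $d\geq 2$, and let
$R$ be a normal subgroup of $F$. For almost every
$(r_1,\ldots,r_{d-1})\in R^{d-1}$ the group
\[G=\langle x_1,\ldots,x_d\,|\,r_1,\ldots,r_{d-1}\rangle\]
and the natural surjection $\rho:G\to F/R$ have the following properties.\\
(i) For every open subgroup $U$ of $G$ we have
$\beta_1(\rho(U))\leq\beta_1(U)\leq\beta_1(\rho(U))+1$. If $\beta_1(F/R)>0$ then
$\beta_1(U)=\beta_1(\rho(U))$.\\
(ii) $G$ is large if and only if $F/R$ is large.
\end{thm}
\begin{proof}
Let $N$ be the normal closure of the $r_i$ and put $K=R/N=\ker\rho$. Set $c=0$
if $\beta_1(F/R)>0$ and $c=1$ otherwise.

Fix an open normal subgroup $W$ of $F$. Write $\Gamma=F/W$ and $S=R\cap W$, and
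consider the $\Omega$-submodule $B=[S]_W$ of $A(W)$. We claim that $B$ has a
submodule of codimension at most $c$ which is generated by $d-1$ elements. By
Lemma 3.1 we can identify $A(W)$ with $\Omega^{d-1}\oplus\q_p$. Every submodule
of $\Omega^{d-1}$ is a direct summand and so is generated by $d-1$ elements.
Thus $B\cap\Omega^{d-1}$ will do if $c=1$. If $c=0$ then consider the
surjection $A(W)\to A(F)$. It is equivariant for the trivial action on $A(F)$,
so it maps the fixed subspace $A(W)^\Gamma$ onto $A(F)$. Both of these have
dimension $d$, so $B^\Gamma$ embeds in $[R]_F$, which has dimension at most
$d-1$. Hence no irreducible module occurs more often in $B$ than in
$\Omega^{d-1}$, and $B$ itself is generated by $d-1$ elements. This proves the
claim.

We have $N\leq W$ exactly when $(r_1,\ldots,r_{d-1})$ lies in the open subgroup
$S^{d-1}$ of $R^{d-1}$. In that case the images $\bar r_i$ lie in the image
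$\Lambda$ of $S$ in $W/W'$, a free $\z_p$-module with $\q_p\otimes\Lambda=B$, and
$[N]_W$ is spanned by the vectors $\gamma\bar r_i$ for $\gamma\in\Gamma$. These
vectors depend linearly on $(\bar r_1,\ldots,\bar r_{d-1})\in\Lambda^{d-1}$. So
by the claim and Lemma 3.2, the subspace $[N]_W$ has codimension at most $c$ in
$B$ for almost every tuple in $S^{d-1}$. Since $A(W/N)=A(W)/[N]_W$ and
$K\cap(W/N)=S/N$, this says that
\[\dim\,[K\cap (W/N)]_{W/N}\leq c.\]

There are only countably many $W$, so outside a single null set this inequality
holds for every open normal subgroup $W/N$ of $G$. Then (ii) follows from
Proposition 2.1. For (i), take an open normal subgroup $V$ of $G$ inside $U$.
The map $A(V)\to A(U)$ sends $[K\cap V]_V$ onto $[K\cap U]_U$, so the latter has
dimension at most $c$, and $A(\rho(U))=A(U)/[K\cap U]_U$.
\end{proof}

\begin{co}
If $d\geq 2$ then every $d$ generator pro-$p$ group which is not large is a
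quotient of a pro-$p$ group with $d$ generators and $d-1$ relators which is not
large.
\end{co}

Let $\chi$ be a homomorphism from a finitely generated pro-$p$ group $G$ onto
$\z_p$. The abelianisation of $\ker\chi$ is a finitely generated module over
$\z_p[[T]]$, where $1+T$ acts as conjugation by an element of $\chi^{-1}(1)$. As
for discrete groups, the Alexander polynomial $\Delta_{G,\chi}$ (here a power
series) is the order of this module, so it is zero exactly when the module is
not torsion. For the free group $F$ of rank $d$ the module is
$\z_p[[T]]^{d-1}$, whatever the choice of $\chi$.

\begin{co}
For all $d,k\geq 2$ there is a pro-$p$ group $G$ with $d$ generators and $d-1$
relators which is not large, although $G/G^{(k)}$ is the free soluble pro-$p$
group $F/F^{(k)}$. This group maps onto the pro-$p$ wreath product
$\z_p\wr\z_p=\z_p[[T]]\rtimes\z_p$. For every homomorphism $\chi$ from $G$ onto
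$\z_p$ we have $\Delta_{G,\chi}=0$ and
\[\beta_1\big(\chi^{-1}(p^n\z_p)\big)=(d-1)p^n+1\quad\mbox{for all }n\geq 0.\]
\end{co}
\begin{proof}
Soluble groups are not large, so we can apply Theorem 3.3 with $R=F^{(k)}$. The
wreath product is metabelian on two generators and is therefore a quotient of
$F/R$. If $F'\leq H\leq F$ then $R\leq F''\leq H'$, so $H$ and its image in $G$
have the same abelianisation. The remaining statements follow on taking $H$ to
be the preimage in $F$ of $\ker\chi$ or of $\chi^{-1}(p^n\z_p)$.
\end{proof}

Thus Howie's criterion fails for pro-$p$ groups, and it cannot be repaired by
using the higher terms of the derived series.

\begin{ex}
\end{ex}
(i) Take $R$ to be any open normal subgroup of $F$. Then almost every $G$ in
Theorem 3.3 has $\beta_1(U)=1$ for all open $U$: the upper bound is part (i),
and the lower bound holds because $G$ has positive deficiency.\\
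(ii) Every finitely presented discrete group that maps onto the first Grigorchuk
group is large \cite{bgh}. The pro-2 completion of the Grigorchuk group has a
dense torsion subgroup and so is not large. By Corollary 3.4 it is a quotient of
a pro-2 group with 3 generators and 2 relators which is not large.

\section{Commutator Relators}

Theorem 3.3 gives no control over the form of the relators, so it does not yet
contradict the pro-$p$ version of Button's theorem. For this we fix the shape of
each relator and choose its entries at random.

\begin{thm}
Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_d$, where $d\geq 2$. For
$1\leq j\leq m$ let $E_j$ be the free pro-$p$ group on $z_{j1},\ldots,z_{je_j}$,
where $e_j\geq 1$, and let $P_j=\langle z_{j1},\ldots,z_{je_j}\,|\,S_j\rangle$
be a pro-$p$ group which is not large. Suppose that
\[\sum_{j=1}^m(e_j-1)\geq d-1\]
and put $e=e_1+\cdots+e_m$. Given $u=(u_{ji})\in F^e$, define
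$\alpha_j:E_j\to F$ by $\alpha_j(z_{ji})=u_{ji}$. Then for almost every $u$ the
group
\[G=\langle x_1,\ldots,x_d\,|\,\alpha_1(S_1),\ldots,\alpha_m(S_m)\rangle\]
is not large.
\end{thm}
\begin{proof}
We show that for almost every $u$, each open normal subgroup $W$ of $F$
satisfies
\begin{equation}
A(W)=\sum_{j=1}^m\ \sum_{g\in F}\ [\alpha_j(E_j)^g\cap W]_W.
\end{equation}
This is enough. Indeed the image $H_j$ of $\alpha_j(E_j)$ in $G$ is a quotient
of $P_j$ and so is not large. Applying (1) to the preimages of the open normal
subgroups of $G$ then gives the hypothesis of Proposition 2.2.

As there are countably many $W$, and finitely many cosets of $W^e$ in $F^e$, we
may fix $W$ and work in one coset. Thus we write $u_{ji}=s_{ji}v_{ji}$, where
the $v_{ji}$ are fixed and $s=(s_{ji})$ ranges over $W^e$. Let
$\pi:F\to\Gamma=F/W$ be the quotient map, with Fox derivative $D$ and module
$Z\leq\Omega^d$ as in Lemma 3.1. The homomorphism $\pi_j=\pi\alpha_j$ from $E_j$
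to $\Gamma$ does not depend on $s$. Let $D_j$ be its Fox derivative and
$Z_j\leq\Omega^{e_j}$ its module, and set
$Y=Z_1\oplus\cdots\oplus Z_m\leq\Omega^e$.

Define a module map $J_s:\Omega^e\to\Omega^d$ by
\[J_s(\epsilon_{ji})=D(u_{ji})=D(s_{ji})+D(v_{ji}).\]
Then $D\alpha_j=J_sD_j$, because both sides are continuous crossed homomorphisms
with respect to $\pi_j$ and they agree on the generators. Moreover
$\alpha_j(\ker\pi_j)=\alpha_j(E_j)\cap W$. So by Lemma 3.1 (i), $J_s(Z_j)$ is
the submodule of $Z$ generated by $D(\alpha_j(E_j)\cap W)$. By Lemma 3.1 (ii),
equation (1) is therefore equivalent to $J_s(Y)=Z$.

Now Lemma 3.1 (iii) gives
\[Z\cong\Omega^{d-1}\oplus\q_p\quad\mbox{and}\quad
Y\cong\bigoplus_{j=1}^m\Big(\Omega^{e_j-1}\oplus\q_p[\Gamma/\pi_j(E_j)]\Big),\]
so by our assumption on the $e_j$ there is a surjective module map $f:Y\to Z$.
Let $J$ denote $J_s$ when every $s_{ji}$ is trivial. For
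$\lambda=(\lambda_{ji})\in Z^e$ let $T_\lambda:\Omega^e\to Z$ be the module map
sending $\epsilon_{ji}$ to $\lambda_{ji}$. By Maschke's theorem the map
$f-J|_Y:Y\to Z$ extends to $\Omega^e$, so $(J+T_\lambda)|_Y$ is surjective for
some $\lambda\in Z^e$. By Lemma 3.2 it is surjective for almost every $\lambda$
in the lattice $D(W)^e$. Finally $J_s=J+T_\lambda$ for $\lambda=(D(s_{ji}))$,
and $s\mapsto\lambda$ is a surjective homomorphism from $W^e$ to $D(W)^e$. Hence
$J_s(Y)=Z$ for almost every $s$.
\end{proof}

\begin{co}
Let $d\geq 2$. For almost every choice of $u_1,v_1,\ldots,u_{d-1},v_{d-1}$ in
$F$, the pro-$p$ group
\[G=\langle x_1,\ldots,x_d\,|\,[u_1,v_1],\ldots,[u_{d-1},v_{d-1}]\rangle\]
is not large. Every $d$ generator finite $p$-group is a quotient of some group
of this form which is not large.
\end{co}
\begin{proof}
Apply Theorem 4.1 with $m=d-1$ and each $P_j$ equal to
$\langle z_1,z_2\,|\,[z_1,z_2]\rangle=\z_p\times\z_p$. If $V$ is an open normal
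subgroup of $F$ then the choices with all $u_j,v_j$ in $V$ have positive
measure, and for these $G$ maps onto $F/V$.
\end{proof}

Note: if $d\geq 3$ then some $\chi$ from $G$ onto $\z_p$ kills $u_1$ and $v_1$.
The relator $[u_1,v_1]$ then contributes nothing to the presentation of the
abelianisation of $\ker\chi$, which is left with $d-1$ generators and $d-2$
relations over $\z_p[[T]]$. So $\Delta_{G,\chi}=0$, exactly as in \cite{but}
Theorem 3.1. It is only the step from there to a free quotient that is lost.

The result of \cite{but} on free by cyclic groups has no pro-$p$ version either.

\begin{co}
Let $F_2$ be the free pro-$p$ group of rank 2. There is a pro-$p$ group
$F_2\rtimes\z_p$ which contains $\z_p\times\z_p$ and is not large.
\end{co}
\begin{proof}
We use the convention $[a,b]=a^{-1}a^b$. Let $F$ be free on $x,y$ and let $M$ be
the normal closure of $y$. Then $M$ is a free pro-$p$ group whose Frattini
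quotient is $\f_p[[T]]$, with $y$ corresponding to 1 and conjugation by $x$ to
multiplication by $1+T$. For $n=2,3$ this gives a finite quotient
\[Q_n=\big(\f_p[T]/(T^n)\big)\rtimes\z/p^2\z\]
of $F$. The pairs $(u,v)$ having the same image in $Q_3\times Q_3$ as
$(x,[y,x])$ form a set of positive measure. By Corollary 4.2 we can choose such
a pair so that $G=\langle x,y\,|\,r\rangle$ is not large, where $r=[v,u]$.

The element $r$ lies in $M$. Its image in $\f_p[[T]]$ is congruent to $T^2$
modulo $T^3$, and so is $T^2h$ for a unit $h$. Put $r_0=r$ and
$r_{i+1}=[r_i,x]$. These elements converge to 1 and have images $T^{i+2}h$. Thus
the images of
\[y,\ [y,x],\ r_0,\ r_1,\ r_2,\ \ldots\]
form a topological basis of $\f_p[[T]]$, and so the elements themselves form a
free basis of $M$. The normal closure $N$ of the $r_i$ in $M$ is normalised by
$x$, because $r_i^x=r_ir_{i+1}$. Hence $N$ is the normal closure of $r$ in $F$.
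It follows that $M/N$ is free of rank 2 and $G=(M/N)\rtimes\z_p$.

In particular $G$ is torsion free. The images of $u$ and $v$ commute in $G$,
and in the quotient $Q_2$ of $G$ they generate $\z/p^2\z\times\z/p\z$. So the
subgroup of $G$ which they generate is not procyclic, and must be
$\z_p\times\z_p$.
\end{proof}

\section{HNN Extensions}

Let $G$ be a pro-$p$ group with subgroups $C\leq B$ and an element $t$ such that
$C^t\leq B$. We say that $G$ is an HNN extension with base $B$ and stable letter
$t$ if it has the following universal property. Whenever $f$ is a homomorphism
from $B$ to a pro-$p$ group $X$ and $s\in X$ satisfies $f(c)^s=f(c^t)$ for all
$c\in C$, there is a unique extension of $f$ to $G$ which sends $t$ to $s$. Then
$G$ is generated by $B$ and $t$, and there is an associated homomorphism
$\chi:G\to\z_p$ with $\chi(t)=1$, whose kernel is the normal closure of $B$.

The next argument is the pro-$p$ form of one used by Lubotzky in \cite{lub}; see
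also \cite{but} Section 7.

\begin{prop}
If the finitely generated pro-$p$ group $G$ is an HNN extension with base $B$
and associated homomorphism $\chi$ then either $G$ is large or $B=\ker\chi$.
\end{prop}
\begin{proof}
If $C=B$ then $B^t\leq B$. Equality holds in every finite quotient of $G$ and
hence in $G$, so $B$ is normal and equals $\ker\chi$.

Otherwise choose an open normal subgroup $W$ of $G$ with $CW\neq BW$, and use
bars for images in $G/W$. Let $X_0$ be the discrete HNN extension of the finite
group $\bar B$ in which the stable letter acts on $\bar C$ as $\bar t$ does. The
natural map $X_0\to G/W$ is injective on $\bar B$. So by \cite{ser} II.2.6 its
kernel $X_1$ is free, of rank
\[1+[X_0:X_1]\left(\frac{1}{|\bar C|}-\frac{1}{|\bar B|}\right)>1.\]
As $X_1$ is normal of $p$-power index, its pro-$p$ completion is an open
subgroup of the pro-$p$ completion $X$ of $X_0$. Thus $X$ is large, and the
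universal property shows that $G$ maps onto $X$.
\end{proof}

\begin{co}
There is a 2 generator 1 relator pro-$p$ group with abelianisation
$\z_p\times\z_p$ which is not an HNN extension with finitely generated base.
\end{co}
\begin{proof}
Take $G$ as in Corollary 3.5 with $d=k=2$. It is not large, so by Proposition
5.1 the base of any HNN decomposition is the kernel of some $\chi$. But
$\Delta_{G,\chi}=0$, so this kernel is not finitely generated.
\end{proof}

Thus the Bieri--Strebel theorem fails for pro-$p$ groups. So does the first step
of the Magnus--Moldavanski\u{\i} method, which writes a discrete 1 relator group
as an HNN extension of a finitely generated 1 relator group.

Finally we point out why none of this reaches discrete groups. The finite words
form a countable subset of $F$, so the exceptional null sets in Theorems 3.3 and
4.1 can contain all of them. For $R=F''$ this really happens: Howie's theorem
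gives a non-abelian free quotient of every sufficiently deep cyclic cover, so
any finite set of finite words in $F''$ defines a large pro-$p$ group.

\begin{thebibliography}{99}

\bibitem{bp} B.\,Baumslag and S.\,J.\,Pride,
{\it Groups with two more generators than relators},
J. London Math. Soc. (2) {\bf 17} (1978), 425--426.

\bibitem{bgh} M.\,G.\,Benli, R.\,Grigorchuk and P.\,de la Harpe,
{\it Amenable groups without finitely presented amenable covers},
Bull. Math. Sci. {\bf 3} (2013), 73--131.

\bibitem{bs} R.\,Bieri and R.\,Strebel,
{\it Almost finitely presented soluble groups},
Comment. Math. Helv. {\bf 53} (1978), 258--278.

\bibitem{but} J.\,O.\,Button,
{\it Large groups of deficiency 1},
Israel J. Math. {\bf 167} (2008), 111--140.

\bibitem{clr} D.\,Cooper, D.\,D.\,Long and A.\,W.\,Reid,
{\it Essential closed surfaces in bounded 3-manifolds},
J. Amer. Math. Soc. {\bf 10} (1997), 553--563.

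\bibitem{dt} N.\,M.\,Dunfield and W.\,P.\,Thurston,
{\it Finite covers of random 3-manifolds},
Invent. Math. {\bf 166} (2006), 457--521.

\bibitem{ers} M.\,Ershov,
{\it Golod--Shafarevich groups: a survey},
Internat. J. Algebra Comput. {\bf 22} (2012), 1230001.

\bibitem{gas} W.\,Gasch\"utz,
{\it \"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen
induziert werden},
Math. Z. {\bf 60} (1954), 274--286.

\bibitem{hs} J.\,A.\,Hillman and A.\,Schmidt,
{\it Pro-$p$ groups of positive deficiency},
Bull. London Math. Soc. {\bf 40} (2008), 1065--1069.

\bibitem{how} J.\,Howie,
{\it Free subgroups in groups of small deficiency},
J. Group Theory {\bf 1} (1998), 95--112.

\bibitem{lac} M.\,Lackenby,
{\it Detecting large groups},
J. Algebra {\bf 324} (2010), 2636--2657.

\bibitem{lw} Y.\,Liu and M.\,M.\,Wood,
{\it The free group on $n$ generators modulo $n+u$ random relations as $n$ goes
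to infinity},
J. Reine Angew. Math. {\bf 762} (2020), 123--166.

\bibitem{lub} A.\,Lubotzky,
{\it Free quotients and the first Betti number of some hyperbolic manifolds},
Transform. Groups {\bf 1} (1996), 71--82.

\bibitem{rz} L.\,Ribes and P.\,Zalesskii,
{\it Profinite groups}, second edition, Springer, Berlin, 2010.

\bibitem{ser} J.-P.\,Serre,
{\it Trees}, Springer, Berlin, 1980.

\bibitem{wil} J.\,S.\,Wilson,
{\it Finite presentations of pro-$p$ groups and discrete groups},
Invent. Math. {\bf 105} (1991), 177--183.

\bibitem{zel} E.\,Zelmanov,
{\it On groups satisfying the Golod--Shafarevich condition},
in New horizons in pro-$p$ groups, Progr. Math. {\bf 184},
Birkh\"auser, Boston, 2000, 223--232.

\end{thebibliography}
\end{document}
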